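# On the completeness of Joyal's axioms for open and étale maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the completeness problem for Joyal's axioms for open and étale maps, to which Joyal and Moerdijk gave a partial solution by assuming a collection axiom. The standard classes of open or étale maps in a topos are those defined by a lifting property along a natural transformation between geometric morphisms. We show that Joyal's axioms do not characterize these classes, and that they do once a single axiom about games is added. For pretoposes this axiom becomes an infinite scheme, and our central construction shows that no finite set of first-order axioms can replace it. No additional axiom is needed for classes containing the monomorphisms, which gives a characterization of the toposes generated by iteratively locally constant objects. Finally, we give a topological semantics for which the original axioms are complete.

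*Keywords.* topos, pretopos, open map, étale map, finite object, completeness.

*2020 Mathematics Subject Classification.* 18B25, 03G30.

**Contents**

1. Introduction
2. Preliminaries
3. Statement of the main result
4. Proof that the game axioms are sufficient
5. Proof that the game axioms form a strict hierarchy
6. Classes containing the monomorphisms
7. A semantics for the original axioms

## 1 Introduction

The maps of a topos with Kuratowski finite fibres behave like open maps, and those with cardinal finite fibres behave like local homeomorphisms. They are basic examples of *classes of open maps* and *classes of étale maps* in the sense of Joyal, whose axioms also underlie algebraic set theory ([11], [12]). In [7], Henry characterized the toposes generated by cardinal finite objects (see also [1]). The essential condition in that theorem, separation, concerns the isomorphisms between points of the topos. This raises a general question: which classes of objects, or of maps, can be recognized from the morphisms between points?

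A morphism $h:p\to q$ between generalized points defines a class of open maps, those whose naturality square is a quasi-pullback, and a class of étale maps, those whose naturality square is a pullback. We call such classes *induced*. By the *completeness problem* we mean the question of whether Joyal's axioms characterize the induced classes and, if they do not, which axioms do. In 1994 Joyal and Moerdijk [11] gave a partial solution: a class which also satisfies a *collection axiom* is induced. This is not a characterization, since induced classes can fail collection (see 6.4). We know of no later work removing this hypothesis.

This paper gives a full answer. The main theorem (3.1) states that a class in a topos is induced exactly when it satisfies Joyal's axioms and one further axiom $(G)$, formulated in terms of games. For pretoposes, $(G)$ is replaced by its restrictions $(G_n)$ to games won in $n$ rounds. These form a strict hierarchy, so that Joyal's axioms for pretoposes are incomplete and cannot be completed by finitely many first-order axioms (3.2).

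Two positive results about the original axioms complement this. First, they are complete for classes containing the monomorphisms, hence for all classes in a boolean topos (6.1). This yields a counterpart of Henry's theorem without finiteness: a topos is generated by iteratively locally constant objects if and only if every pure morphism between its generalized points is invertible (6.2). Second, for pretoposes, the original axioms describe exactly the maps which are open, or open with open diagonal, for some notion of open subobject in a larger pretopos (7.2).

Several of the tools are borrowed. The approach through a universal transformation follows [11]. Our games are the interaction structures used to generate formal topologies inductively ([2], [6]), and section 5 uses supports as in permutation models ([8]). The gap between Joyal's axioms and collection is analogous to the gap between replacement and collection in intuitionistic set theory ([4]). Corollary 6.2 extends to all toposes the rank analysis of minimal countable structures by Deissler [3] and Gao [5].

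Section 2 fixes the framework, recalls Joyal's axioms and defines games. Section 3 states the main theorem, proves that the game axioms are necessary, and gives a first counterexample. Section 4 proves that they are sufficient. Section 5, which is the hardest step, constructs the classes separating them. Sections 6 and 7 prove the two positive results.

## 2 Preliminaries

### 2.1 The framework

We work in ZFC, and "topos" means Grothendieck topos. Our general references are [10] and [14]. A covering family is a jointly epimorphic family, a summand is a complemented subobject, and $\Delta_f:X\to X\times_YX$ denotes the diagonal of $f:X\to Y$.

Most statements have two versions.

- In the *geometric setting*, $\mathcal E$ is a topos. Sums, unions and covering families are indexed by arbitrary sets. A *model* of $\mathcal E$ in a topos $\mathcal F$ is the inverse image functor of a geometric morphism $\mathcal F\to\mathcal E$.
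- In the *finitary setting*, $\mathcal E$ is a small pretopos. Sums, unions and covering families are finite. A *model* of $\mathcal E$ in a topos $\mathcal F$ is a pretopos morphism $\mathcal E\to\mathcal F$.

A *transformation* is a natural transformation $h:p\to q$ between two models of $\mathcal E$ in the same topos.

### 2.2 Classes of open and étale maps

**2.2.1.** Joyal's axioms for a class $\mathcal R$ of maps of $\mathcal E$ are the following ([11]).

- (A1) $\mathcal R$ contains the isomorphisms and is stable under composition.
- (A2) $\mathcal R$ is stable under pullback.
- (A3) If the pullback of $f$ along an epimorphism is in $\mathcal R$, so is $f$.
- (A4) The maps $\coprod_I1\to1$ are in $\mathcal R$, including the case $I=\emptyset$.
- (A5) A sum of maps of $\mathcal R$ is in $\mathcal R$.
- (A6) If $g$ is an epimorphism and $fg\in\mathcal R$, then $f\in\mathcal R$.
- (A7) If $f\in\mathcal R$, then $\Delta_f\in\mathcal R$.
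- (A8) If $g$ is an epimorphism and $g,fg\in\mathcal R$, then $f\in\mathcal R$.

A *class of open maps* satisfies (A1)–(A6). A *class of étale maps* satisfies (A1)–(A5), (A7) and (A8).

Axioms (A1), (A2), (A4) and (A5) imply that $\mathcal R$ contains the inclusions of summands, and that $\coprod X_i\to Y$ is in $\mathcal R$ whenever all the $X_i\to Y$ are.

**2.2.2. Lemma :**

1. *If $\mathcal R$ is a class of open maps, then $\mathcal R^{\text{ét}}=\{f: f,\Delta_f\in\mathcal R\}$ is a class of étale maps.*
2. *If $\mathcal R$ is a class of étale maps, then (A6) holds whenever $\Delta_f\in\mathcal R$.*

**Proof :** For (1), diagonals commute with pullbacks and sums, $\Delta_{fg}$ is $\Delta_g$ followed by a pullback of $\Delta_f$, the diagonal of $\coprod_I1\to1$ is a summand, and the diagonal of a monomorphism is invertible. This gives all the axioms except (A8). That one follows from (A6) and the equality $\Delta_f\circ g=(g\times_Yg)\circ\Delta_{fg}$.

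For (2), the map $g:Z\to X$ factors as $Z\to Z\times_YX\to X$, a pullback of $\Delta_f$ followed by a pullback of $fg$. Hence $g\in\mathcal R$ and (A8) applies. $\square$

**2.2.3.** Let $h:p\to q$ be a transformation. A map $f:X\to Y$ is *$h$-open* if the comparison map
$$pX\longrightarrow pY\times_{qY}qX$$
is an epimorphism, and *$h$-étale* if it is an isomorphism. The $h$-open maps form a class of open maps. The comparison map of $f$ is monic exactly when $\Delta_f$ is $h$-open, so $f$ is $h$-étale if and only if $f$ and $\Delta_f$ are $h$-open.

**Definition :** *A class of open (resp. étale) maps is* induced *if it is the class of $h$-open (resp. $h$-étale) maps for some transformation $h$.*

Equivalently, it is the inverse image of the class of quasi-pullback (resp. pullback) squares under a model of $\mathcal E$ in the arrow category of a topos.

### 2.3 Games

**2.3.1. Definition :** *An $\mathcal R$-game for a map $f:X\to Y$ is a diagram in $\mathcal E_{/Y}$*
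$$P\xleftarrow{\ m\ }Q\xleftarrow{\ e\ }Q'\xrightarrow{\ r\ }P,\qquad s:Y\to P,\qquad t:X\to P,$$
*where $m\in\mathcal R$, $e$ is an epimorphism, and $t$ is the inclusion of a summand.*

Here $P$ is the object of positions. At a position $\pi$ the player chooses a move $\kappa\in m^{-1}(\pi)$. The opponent then chooses an answer $\kappa'\in e^{-1}(\kappa)$, and the new position is $r(\kappa')$. The player is given $x\in X$, starts at $s(f(x))$, and tries to reach $t(x)$.

**2.3.2.** We also write $m,e,r$ for the products of these maps with $X$ over $Y$, and we denote by $\Gamma_t,\Gamma_{sf}\subset P\times_YX$ the graphs of $t$ and $sf$. For subobjects $W',W$ of $P\times_YX$, we write $W'\rightsquigarrow W$ if there is $V\subset Q\times_YX$ with
$$W'\subset m(V)\quad\text{and}\quad r(e^{-1}V)\subset W.$$
This says that from $W'$ the player can force the play into $W$ in one round. The relation $\rightsquigarrow$ is compatible with unions.

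The game is *won in $n$ rounds* if there are subobjects
$$\Gamma_{sf}\subset W_n\rightsquigarrow W_{n-1}\rightsquigarrow\dots\rightsquigarrow W_0\subset\Gamma_t .$$

In a topos, let $W_\infty$ be the smallest subobject $W$ which contains $\Gamma_t$ and contains every $W'$ with $W'\rightsquigarrow W$. The game is *won* if $\Gamma_{sf}\subset W_\infty$.

**2.3.3.** For a class of open maps we consider the following axioms.

- $(G_n)$ If $f$ has an $\mathcal R$-game which is won in $n$ rounds, then $f\in\mathcal R$.
- $(G)$ If $f$ has an $\mathcal R$-game which is won, then $f\in\mathcal R$.

For a class of étale maps, $(G_n)$ and $(G)$ denote the same statements with the additional hypothesis $\Delta_f\in\mathcal R$.

Clearly $(G)$ implies each $(G_n)$. One can allow the player to pass by adding a copy of $P$ to $Q$ and to $Q'$, after which $W\rightsquigarrow W$ for all $W$. Hence $(G_{n+1})$ implies $(G_n)$.

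## 3 Statement of the main result

**3.1. Theorem :** *The following statements hold both for classes of open maps and for classes of étale maps.*

1. *In the geometric setting, a class is induced if and only if it satisfies $(G)$.*
2. *In the finitary setting, a class is induced if and only if it satisfies $(G_n)$ for every $n$.*
3. *For each $n\geqslant2$ there is a class in a topos which satisfies $(G_n)$ but not $(G_{n+1})$. There is also one which satisfies every $(G_n)$ but not $(G)$.*

Necessity in (1) and (2) follows from lemma 3.3 below. Sufficiency is proved in section 4, and (3) in section 5.

**3.2. Corollary :** *Consider the language of categories with a unary predicate on arrows. No finite set of first-order sentences of this language axiomatizes the small pretoposes equipped with an induced class of open maps. The same holds for étale maps.*

**Proof :** By 3.1(2), these structures are axiomatized by the pretopos axioms, Joyal's axioms and the $(G_n)$, all of which are first-order. If there were a finite axiomatization, then by compactness some $(G_n)$ with $n\geqslant2$ would imply all the others in the presence of the remaining axioms.

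Take the example of 3.1(3) for this $n$. Restrict it to a small full subcategory which is closed under finite limits and finite colimits and contains the data violating $(G_{n+1})$. This is a pretopos with a class satisfying Joyal's axioms and $(G_n)$, but not $(G_{n+1})$, a contradiction. $\square$

**3.3. Lemma :** *Let $h:p\to q$ be a transformation, and consider a game for $f$ in which $m$ is $h$-open. Assume that it is won in finitely many rounds or, in the geometric setting, that it is won. Then $f$ is $h$-open.*

**Proof :** We reason in the internal logic of the topos where $p$ and $q$ take values. Let $Z\subset q(P\times_YX)$ consist of the pairs $(\pi,x)$ with the following property: for every $\pi_0\in pP$ with $h(\pi_0)=\pi$, there is $x_0\in pX$, lying over the same element of $pY$ as $\pi_0$, with $h(x_0)=x$. Since $t$ is a summand, $q\Gamma_t\subset Z$.

Assume that $qW\subset Z$ and that $W'\rightsquigarrow W$, as witnessed by $V$. Let $(h(\pi_0),x)\in qW'$. There is $\kappa\in qQ$ over $h(\pi_0)$ with $(\kappa,x)\in qV$. As $m$ is $h$-open, $\kappa=h(\kappa_0)$ for some $\kappa_0\in pQ$ over $\pi_0$. As $e$ is an epimorphism, $\kappa_0=e(\kappa_0')$ for some $\kappa'_0\in pQ'$. Then $(h(r\kappa_0'),x)\in qW\subset Z$, and $r\kappa_0'$ lies over the same element of $pY$ as $\pi_0$. This provides the required $x_0$, so $qW'\subset Z$.

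It follows that $q\Gamma_{sf}\subset Z$. For a game won in $n$ rounds this is an induction on $n$. In the geometric setting, $q$ preserves unions, so there is a largest $W$ with $qW\subset Z$, and the above shows that it contains $W_\infty$.

Now let $y_0\in pY$ and let $x\in qX$ lie over $h(y_0)$. Then $(h(sy_0),x)\in q\Gamma_{sf}\subset Z$, so $x$ comes from an element of $pX$ over $y_0$. $\square$

**3.4.** Here is an elementary example showing that Joyal's axioms do not even imply $(G_1)$. Regard sheaves on $\mathbb R$ as étale spaces. Let $\mathcal R$ consist of the maps $X\to Y$ such that every path $\gamma:[0,1]\to Y$ has a lift starting at any given point over $\gamma(0)$. This is a class of open maps. For (A3), one cuts $\gamma$ into finitely many pieces which lift along the given epimorphism, and the other axioms are immediate.

Let $X$ be the subterminal sheaf $(0,\infty)$, so that $X\to1$ is not in $\mathcal R$. Put
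$$P=1+X,\qquad Q=\coprod_{k\geqslant1}1,\qquad Q'=\coprod_{k\geqslant1}\big((-\infty,1/k)+X\big).$$
The maps $m$ and $s$ go to the summand $1$, the map $e$ is the evident epimorphism, and $r$ sends $(-\infty,1/k)$ to the summand $1$ and $X$ to the summand $X$. The subobject $V=\coprod_k(1/k,\infty)$ shows that this game is won in one round. Hence neither $\mathcal R$ nor $\mathcal R^{\text{ét}}$ is induced.

## 4 Proof that the game axioms are sufficient

**4.1. Proposition :** *Let $\mathcal R$ satisfy (A1), (A2), (A4) and (A5). There is a transformation $h$ such that every map of $\mathcal R$ is $h$-open, and every $h$-open map has an $\mathcal R$-game which is won (in the finitary setting, won in finitely many rounds).*

The proof occupies 4.2 to 4.4.

**4.2.** In the finitary setting, let $\mathcal C=\mathcal E$. In the geometric setting, let $\mathcal C$ be any small full generating subcategory closed under finite limits. Let $\mathcal D$ be the arrow category of $\mathcal C$, whose objects we write $[B\to A]$. We give it the topology generated by the following families.

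- (i) The families $[B_i\to A]\to[B\to A]$, where $(B_i\to B)$ is covering.
- (ii) The families $[B\times_AA_i\to A_i]\to[B\to A]$, where $(A_i\to A)$ is covering.
- (iii) The single arrows $[B\to A']\to[B\to A]$, for factorizations $B\to A'\to A$ with $A'\to A$ in $\mathcal R$.

Finite limits in $\mathcal D$ are computed componentwise, and each type of family is stable under pullback.

The functors $A\mapsto[A=A]$ and $A\mapsto[A\to1]$ preserve finite limits. They send covering families to families of type (ii) and (i) respectively. They therefore define two models $p,q$ of $\mathcal E$ in $\mathsf{Sh}(\mathcal D)$, and the arrows $[A=A]\to[A\to1]$ define a transformation $h_{\mathcal C}:p\to q$.

For an arrow $g:B\to A$ of $\mathcal C$, the comparison map of 2.2.3 is the image in $\mathsf{Sh}(\mathcal D)$ of
$$[B=B]\longrightarrow[B\to A].$$
So $g$ is $h_{\mathcal C}$-open if and only if this arrow generates a covering sieve. In particular, by (iii), the arrows of $\mathcal C$ lying in $\mathcal R$ are $h_{\mathcal C}$-open.

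Call a sieve *closed* if it contains an arrow $d'\to d$ whenever it contains its composites with all members of some family of type (i), (ii) or (iii) on $d'$. A closed sieve containing a covering sieve is maximal. Indeed, consider the sieves $S$ such that every closed sieve containing a pullback of $S$ is maximal. They form a Grothendieck topology, and by stability under pullback this topology contains the generating families.

**4.3. Lemma :** *Every $h_{\mathcal C}$-open arrow $f:X\to Y$ of $\mathcal C$ has an $\mathcal R$-game which is won (in the finitary setting, won in finitely many rounds).*

**Proof :** We start with the geometric setting. Let $P$ be the sum of all the objects of $\mathcal C_{/Y}$, and let $s,t$ be the inclusions of the summands $Y$ and $X$. We define $Q$ and $Q'$ as sums of pieces of three kinds.

- $(\alpha)$ For each arrow $w:A'\to A$ of $\mathcal C_{/Y}$, put a copy of $A'$ in $Q$ and in $Q'$. The map $m$ is the inclusion of $A'$ in $P$, $e$ is the identity, and $r=w$.
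- $(\beta)$ For each arrow $w:A'\to A$ of $\mathcal C_{/Y}$ lying in $\mathcal R$, put another copy of $A'$ in $Q$ and in $Q'$. Now $m=w$, $e$ is the identity, and $r$ is the inclusion of $A'$ in $P$.
- $(\gamma)$ For each covering set of arrows $(A_i\to A)$ of $\mathcal C_{/Y}$, put $A$ in $Q$ and $\coprod A_i$ in $Q'$. The map $e$ is the covering, and $m,r$ are given by the inclusions in $P$.

By 2.2.1, this is an $\mathcal R$-game.

An arrow $\xi:[B\to A]\to[X\to Y]$ of $\mathcal D$ makes $A$ an object of $\mathcal C_{/Y}$ and gives a map $B\to A\times_YX$. Let $W(\xi)\subset P\times_YX$ be the image of this map. We have the following relations.

- If $\xi'$ factors through $\xi$, then $W(\xi')\rightsquigarrow W(\xi)$, by a move $(\alpha)$.
- If the $\xi_i$ are the composites of $\xi$ with a family of type (i), then $W(\xi)=\bigcup W(\xi_i)$.
- For a family of type (ii), $W(\xi)\rightsquigarrow\bigcup W(\xi_i)$ by a move $(\gamma)$, because images are stable under pullback.
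- If $\xi'$ is the composite of $\xi$ with an arrow of type (iii), then $W(\xi)\rightsquigarrow W(\xi')$, by a move $(\beta)$.

Hence the arrows $\xi$ with $W(\xi)\subset W_\infty$ form a closed sieve on $[X\to Y]$. This sieve contains $[X=X]\to[X\to Y]$, for which $W(\xi)=\Gamma_t$. As $f$ is $h_{\mathcal C}$-open, the sieve is maximal. For the identity arrow $W(\xi)=\Gamma_{sf}$, so the game is won.

In the finitary setting we use the games formed by finitely many objects of $\mathcal C_{/Y}$, including $X$ and $Y$, and finitely many moves between them. We replace the condition $W\subset W_\infty$ by the existence, in one such game, of a chain $W=W_n\rightsquigarrow\dots\rightsquigarrow W_0\subset\Gamma_t$. This condition passes from $W$ to any $W'\rightsquigarrow W$. It is also stable under finite unions, since finitely many such games are contained in a single one, and the moves $(\alpha)$ for identity arrows let us lengthen chains. The same argument then applies. $\square$

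**4.4.** This proves 4.1 in the finitary setting, with $h=h_{\mathcal E}$. In the geometric setting we still have to remove the dependence on $\mathcal C$.

Transformations between models of $\mathcal E$ have a classifying topos $\mathcal U$, the cotensor of $\mathcal E$ with the arrow ([10, B4.1]). For each map $g$ of $\mathcal E$, the transformations for which $g$ is open are those for which a certain monomorphism of $\mathcal U$ becomes invertible, so they are classified by a subtopos $\mathcal U_g$. The subtoposes of $\mathcal U$ form a set. Hence there is a set $\mathcal R_0\subset\mathcal R$ such that every $\mathcal U_g$ with $g\in\mathcal R$ equals $\mathcal U_{g'}$ for some $g'\in\mathcal R_0$. Let $h$ be the universal transformation over $\bigcap_{g\in\mathcal R_0}\mathcal U_g$. All maps of $\mathcal R$ are $h$-open.

Let $f$ be $h$-open, and choose $\mathcal C$ containing $f$ and $\mathcal R_0$. The maps of $\mathcal R_0$ are $h_{\mathcal C}$-open, so $h_{\mathcal C}$ is an inverse image of $h$. Thus $f$ is $h_{\mathcal C}$-open and 4.3 applies. This proves 4.1.

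**4.5.** We can now finish the proof of 3.1(1) and 3.1(2). Let $\mathcal R$ satisfy the relevant game axioms, and let $h$ be given by 4.1.

If $\mathcal R$ is a class of open maps, it is exactly the class of $h$-open maps.

If $\mathcal R$ is a class of étale maps, its members are $h$-étale by (A7). Conversely, let $f$ be $h$-étale. Then $f$ and $\Delta_f$ both have games as in 4.1. The diagonal of $\Delta_f$ is invertible, so the game axioms give first $\Delta_f\in\mathcal R$, and then $f\in\mathcal R$.

## 5 Proof that the game axioms form a strict hierarchy

It is not enough to exhibit a game which cannot be shortened. The axiom $(G_n)$ can be used repeatedly, each new map serving as the moves of the next game, and this produces games of unbounded length. We therefore define a class directly, by a lifting property at the points of a certain space. The space is arranged so that every lifting problem can first be moved to a point where the opponent is able to resist for $n$ rounds.

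**5.1.** Let $M$ be the tree of finite words $(k_1,a_1)\dots(k_l,a_l)$ on the alphabet $\mathbb N\times\mathbb N$. We call the $k_i$ *colours* and the $a_i$ *labels*. The colour of a non-empty word is its last colour. Let $H$ be the group of colour-preserving automorphisms of the rooted tree $M$. Put
$$\Theta=\{(k_1,a_1)\dots(k_l,a_l)\in M:\ k_{i+1}=a_i\text{ for }1\leqslant i<l\}.$$
The set $\Theta$ is closed under prefixes, and it is not $H$-invariant.

By a *subtree* we mean a finite prefix-closed subset of $M$ containing the empty word. We write $H_S$ for the pointwise stabilizer of a subtree $S$. Each word has a countably infinite set of children of each colour. Hence every colour-preserving embedding of rooted trees $S\to M$ extends, level by level, to an element of $H$.

**Lemma :** *Let $S\subset S'$ be subtrees and let $F\subset M$ be finite. There is $g\in H_S$ such that $g(S'\setminus S)$ is disjoint from $F$, and every word of $g(S'\setminus S)\cap\Theta$ has its parent in $S$.*

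**Proof :** Choose distinct integers $a_w$, for $w\in S'\setminus S$, larger than all integers occurring in the words of $S'\cup F$. Define an embedding $g:S'\to M$ as the identity on $S$ and by $g(w)=g(w')(k,a_w)$ when $w\in S'\setminus S$ has parent $w'$ and colour $k$. Then $g(w)\notin F$. If $w'\notin S$, the last label of $g(w')$ is $a_{w'}\neq k$, so $g(w)\notin\Theta$. Finally extend $g$ to $M$. $\square$

**5.2.** A subtree $S$ *supports* an element $x$ of an $H$-set if $H_S$ fixes $x$. Let $BH$ be the topos of $H$-sets in which every element has a support.

**Lemma :** *Every element $x$ of an object of $BH$ has a least support $\operatorname{supp}(x)$.*

**Proof :** Let $S$ and $S'$ support $x$, and let $g\in H_{S\cap S'}$. We must show that $gx=x$. By 5.1, applied to $S'\subset S\cup S'$, there is $u\in H_{S'}$ such that $u(S\setminus S')$ is disjoint from $S\cup gS$. Then $uS$ supports $ux=x$, and $uS$ meets both $S$ and $gS$ exactly in $S\cap S'$.

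So the map equal to $g$ on $S$ and to the identity on $uS$ is an embedding, and it extends to some $g'\in H$. We have $gx=g'x$ because $S$ supports $x$, and $g'x=x$ because $uS$ does. $\square$

We will use the following consequences. An equivariant map can only shrink supports, and an injective one preserves them. The support of a pair is the union of the supports, and $\operatorname{supp}(gx)=g\operatorname{supp}(x)$. By 5.1, every word $w$ belongs to $\operatorname{supp}(w)$.

Lemma 5.1 also provides the opponent's strategy.

$(\ast)$ *Let $e:Q'\to Q$ be a surjection in $BH$, let $\kappa\in Q$ have least support $S$, and let $F\subset M$ be finite. There is $\kappa'\in e^{-1}(\kappa)$ such that $\operatorname{supp}(\kappa')\setminus S$ is disjoint from $F$, and each word of $\operatorname{supp}(\kappa')\setminus S$ lying in $\Theta$ has its parent in $S$.*

Indeed, take any element of $e^{-1}(\kappa)$, apply 5.1 with $S'$ its least support, and translate it by the resulting $g$.

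**5.3.** Fix a function $\rho:\mathbb N\to\{2,3,\dots\}$. Let $\Lambda$ be the set of non-empty words of $\Theta$ whose length is $\rho(k_1)$, where $k_1$ is the first colour. Let $\Lambda_N\subset\Lambda$ be the set of those with $k_1\geqslant N$. Put
$$Z=\{\bot\}\cup\{(\tau,N):N\in\mathbb N,\ \Lambda_N\subset\tau\subset\Lambda\},$$
with the topology generated by the sets
$$U_w=\{(\tau,N):w\in\tau\}\quad(w\in\Lambda),\qquad O_k=\{(\tau,N):N\leqslant k\}\quad(k\in\mathbb N).$$

Let $X$ be a sheaf on $Z$. The only neighbourhood of $\bot$ is $Z$, so an element $x$ of the stalk $X_\bot$ is a global section, and it has a germ $x_z$ at every point $z$. If $\tau'\subset\tau$ and $N'\geqslant N$, every open set containing $(\tau',N')$ contains $(\tau,N)$. This gives natural maps $X_{(\tau',N')}\to X_{(\tau,N)}$, compatible with taking germs of global sections. Note also that every neighbourhood of $(\tau,N)$ contains the point $(\Lambda_N\cup F,N)$ for some finite $F\subset\tau$.

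Let $\mathcal T_\rho$ be the category of sheaves $X$ on $Z$ endowed with an action of $H$ on $X_\bot$ which makes $X_\bot$ an object of $BH$. Its morphisms are the maps of sheaves which are equivariant at $\bot$. This is the pseudo-pullback of the inverse image functors $BH\to\mathsf{Set}\leftarrow\mathsf{Sh}(Z)$, hence a topos ([15, §2]). Its finite limits and its colimits are computed on the underlying sheaves.

**5.4. Definition :** *Let $\mathcal R_\rho$ be the class of maps $f:X\to Y$ of $\mathcal T_\rho$ satisfying the following three conditions.*

- (a) *$\operatorname{supp}(f(x))=\operatorname{supp}(x)$ for all $x\in X_\bot$.*
- (b) *For every point $(\tau,N)$ and every $N'\geqslant N$, the map $f$ is open for the transformation from the stalk at $(\tau,N')$ to the stalk at $(\tau,N)$.*
- (c) *If $y\in Y_\bot$ and $z=(\tau,N)$ satisfy $\tau\cap\operatorname{supp}(y)=\emptyset$, then every element of $X_z$ over $y_z$ is the germ of an element of $X_\bot$ over $y$.*

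This class satisfies (A1), (A2), (A4), (A5) and (A6). For condition (b) this is 2.2.3, and for (a) it follows from the properties of supports. Condition (c) is stable under composition because, by (a), the first lift has the same support as $y$. It is stable under pullback because equivariant maps can only shrink supports. The other verifications for (c) are immediate.

**5.5. Proposition :** *If $\rho(k)\geqslant n$ for all large enough $k$, then $\mathcal R_\rho$ satisfies $(G_n)$.*

**Proof :** Consider an $\mathcal R_\rho$-game for $f:X\to Y$ with a chain $\Gamma_{sf}\subset W_n\rightsquigarrow\dots\rightsquigarrow W_0\subset\Gamma_t$. Let $V_j$ witness $W_j\rightsquigarrow W_{j-1}$. Condition (b) for $f$ follows from lemma 3.3.

*Condition (a).* Let $x\in X_\bot$ and $y=f(x)$, and put $F=\operatorname{supp}(x)\setminus\operatorname{supp}(y)$. We construct positions $\pi^0=s(y),\pi^1,\dots,\pi^n$ in $P_\bot$, with supports disjoint from $F$, such that $(\pi^j,x)\in(W_{n-j})_\bot$.

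Given $\pi^j$ with $j<n$, choose $\kappa$ over $\pi^j$ with $(\kappa,x)\in(V_{n-j})_\bot$. By (a) for $m$, it has the same support as $\pi^j$. Choose $\kappa'$ by $(\ast)$ and put $\pi^{j+1}=r(\kappa')$.

At the end $\pi^n=t(x)$, which has the same support as $x$. Hence $F=\emptyset$.

*Condition (c).* Let $y\in Y_\bot$ with $\tau\cap\operatorname{supp}(y)=\emptyset$, and let $x\in X_{(\tau,N)}$ lie over the germ of $y$. Choose $N'\geqslant N$ larger than all colours occurring in $\operatorname{supp}(y)$ and such that $\rho(k)\geqslant n$ for $k\geqslant N'$.

By (b) for $f$, the element $x$ comes from an element of $X_{(\tau,N')}$ over the germ of $y$. Represent this element by a section lying over $y$ on a neighbourhood of $(\tau,N')$. By 5.3, we find a finite set $F\subset\tau$ such that $x$ comes from some $x'\in X_z$ over $y_z$, where
$$z=(\Lambda_{N'}\cup F,\ N').$$
It is enough to lift $x'$ to an element of $X_\bot$ over $y$.

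Let $\Theta'$ be the set of non-empty words of $\Theta$ with first colour at least $N'$. We construct positions $\pi^0,\dots,\pi^n\in P_\bot$ over $y$ such that:

- $(\pi^j_z,x')\in(W_{n-j})_z$;
- $\operatorname{supp}(\pi^j)$ is disjoint from $F$;
- the words of $\operatorname{supp}(\pi^j)\cap\Theta'$ have length at most $j$.

The position $\pi^0=s(y)$ has these properties. Suppose that $\pi^j$ has been constructed, with $j<n$, and let $S$ be its least support. The words of $\Lambda_{N'}$ belong to $\Theta'$ and have length at least $n$. Hence $S$ is disjoint from $\Lambda_{N'}\cup F$, and condition (c) for $m$ applies to $\pi^j$ and $z$.

There is an element of $Q_z$ over $\pi^j_z$ which, paired with $x'$, lies in $(V_{n-j})_z$. By (c) for $m$, it is the germ of some $\kappa\in Q_\bot$ over $\pi^j$, and by (a) for $m$ we have $\operatorname{supp}(\kappa)=S$. Choose $\kappa'$ by $(\ast)$ and put $\pi^{j+1}=r(\kappa')$.

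The first two properties hold for $\pi^{j+1}$ by construction. For the third, a word of $\operatorname{supp}(\kappa')\cap\Theta'$ either lies in $S$ or has its parent in $S$. That parent is empty or belongs to $\Theta'$. In all cases the word has length at most $j+1$.

At the end $\pi^n_z=t(x')$. Since $t$ is a summand, $\pi^n=t(x_0)$ for some $x_0\in X_\bot$. This element lies over $y$ and its germ at $z$ is $x'$. $\square$

**5.6. Corollary :** *$\mathcal R_\rho$ is a class of open maps.*

**Proof :** Only (A3) remains. Let $Y'\to Y$ be an epimorphism such that $X'=Y'\times_YX\to Y'$ is in $\mathcal R_\rho$. Consider the game with
$$P=Y+Y'+X,\qquad Q=Y+X',\qquad Q'=Y'+X'.$$
Here $m$ is given by $Y=Y$ and $X'\to Y'$, the map $e$ by $Y'\to Y$ and $X'=X'$, and $r$ by $Y'=Y'$ and $X'\to X$. We have
$$\Gamma_{sf}=Y\times_YX\ \rightsquigarrow\ Y'\times_YX\ \rightsquigarrow\ \Gamma_t.$$
As $\rho\geqslant2$, proposition 5.5 gives $(G_2)$, and so $f\in\mathcal R_\rho$. $\square$

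**5.7. Proposition :** *Let $O=Z\setminus\{\bot\}=\bigcup_kO_k$, regarded as a subterminal object of $\mathcal T_\rho$. The map $O\to1$ is not in $\mathcal R_\rho$, but it has an $\mathcal R_\rho^{\text{ét}}$-game which is won. If $\rho$ is constant equal to $n$, this game is won in $n+1$ rounds.*

**Proof :** Condition (c) fails for $O\to1$, since $O_\bot$ is empty, the other stalks are not, and the element of $1_\bot$ is supported by the empty word.

Regard $M$, and the set $M^+$ of non-empty words, as constant sheaves with their natural action at $\bot$. Let $D=\coprod_{w\in\Lambda}U_w\subset M$. Its stalk is $\tau$ at $(\tau,N)$ and is empty at $\bot$. The inclusion $D\to M$ is in $\mathcal R_\rho$. Indeed, (a) is vacuous, (b) holds because the stalks do not depend on $N$, and in (c) the fibre over a word $w$ is empty because $w\in\operatorname{supp}(w)$.

Define a game by
$$P=M+O,\qquad Q=(M\times\mathbb N)+D,\qquad Q'=M^++D.$$
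The map $m$ is given by the projection $M\times\mathbb N\to M$ and the inclusion $D\to M$. The map $e$ sends a non-empty word to its parent and its colour, and is the identity on $D$. The map $r$ is given by $M^+\subset M$ and $D\to O$. The initial position $s$ is the empty word, and $t$ is the inclusion of $O$. Thus the player names a colour, the opponent picks a child of that colour, and the player may stop at a word lying in $D$.

The map $m$ is in $\mathcal R_\rho$ and its diagonal is a summand, so $m\in\mathcal R_\rho^{\text{ét}}$.

Over $O_k$, the player wins by first naming $k$ and then always naming the opponent's last label. Formally, let $W_0=\Gamma_t$. For $j\geqslant1$, let $W_j\subset M\times O$ be the union of the $\{w\}\times O_k$, where $k\in\mathbb N$ and $w\in\Theta$ has length $\rho(k)+1-j$ and is either empty or has first colour $k$. These subsheaves have empty stalk at $\bot$, so they are subobjects in $\mathcal T_\rho$.

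If $w\in\Lambda$ has first colour $k$, then $O_k\subset U_w$. Hence $W_1\rightsquigarrow W_0$, as witnessed by $D\times O$. For $j\geqslant1$ we have $W_{j+1}\rightsquigarrow W_j$. A witness is the union of the $\{(w,c)\}\times O_k$, over the pairs $(w,k)$ defining $W_{j+1}$, where $c=k$ if $w$ is empty and $c$ is the last label of $w$ otherwise.

The part of $\Gamma_{sf}$ over $O_k$ is contained in $W_{\rho(k)+1}$. Both assertions about the game follow. $\square$

**5.8.** This completes the proof of theorem 3.1. If $\rho$ is constant equal to $n\geqslant2$, then $\mathcal R_\rho$ satisfies $(G_n)$ and not $(G_{n+1})$. If $\rho(k)=k+2$, it satisfies every $(G_n)$ and not $(G)$.

The same holds for the class of étale maps $\mathcal R_\rho^{\text{ét}}$. It inherits $(G_n)$ from $\mathcal R_\rho$, and the map $O\to1$ has an invertible diagonal.

## 6 Classes containing the monomorphisms

**6.1. Theorem :** *In both settings, every class of open or étale maps containing the monomorphisms is induced. In particular, in a boolean topos or a small boolean pretopos, all classes of open or étale maps are induced.*

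**Proof :** By 2.2.2(2), a class of étale maps containing the monomorphisms is also a class of open maps. So it is enough to verify the game axioms for a class of open maps $\mathcal R$ containing the monomorphisms.

Given an $\mathcal R$-game for $f$, call $W\subset P\times_YX$ *good* if $W\to P$ is in $\mathcal R$. Subobjects and unions of good subobjects are good, and $\Gamma_t$ is good.

Let $W$ be good and let $V$ witness $W'\rightsquigarrow W$. The map $e^{-1}V\to Q'$ is a monomorphism followed by a pullback of $W\to P$, so it is in $\mathcal R$. By (A3), $V\to Q$ is in $\mathcal R$. By (A1) and (A6), $m(V)$ is good, and hence so is $W'$.

Thus, if the game is won (or won in $n$ rounds), $\Gamma_{sf}$ is good, which means that $sf\in\mathcal R$. Since $s$ is monic, $f$ is the pullback of $sf$ along $s$, so $f\in\mathcal R$. In the boolean case every monomorphism is a summand, and therefore lies in $\mathcal R$. $\square$

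**6.2.** Let $\mathcal E$ be a topos, and let $\mathcal L$ be the class of open maps generated by the monomorphisms. We say that $X$ is *iteratively locally constant* if $X\to1$ is in $\mathcal L$. These are the objects obtained from the constant ones by transfinitely repeating, in the slices of $\mathcal E$, the formation of subobjects, quotients, sums, composites and descent.

Cardinal finite objects are of this kind, so the toposes studied in [7] are generated by such objects. So are the étendues, for which see [16]. We call a transformation $h$ *pure* if all monomorphisms are $h$-open, that is, if $h$ reflects membership in every subobject.

**Corollary :** *A map is in $\mathcal L$ if and only if it is $h$-étale for every pure transformation $h$. A topos is generated by iteratively locally constant objects if and only if every pure transformation between its models is invertible.*

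**Proof :** If $h$ is pure, the $h$-open maps contain $\mathcal L$, and they are $h$-étale because diagonals are monic. By 6.1, $\mathcal L$ is the class of $h$-open maps for some $h$, which is necessarily pure. This proves the first assertion.

The second follows, because $X\to1$ is $h$-étale exactly when $h_X$ is invertible, and $h$ is invertible as soon as it is so on a generating set. $\square$

**6.3.** Without purity, games are needed. A topos is *grouplike* ([9]) if all transformations between its models are invertible.

**Corollary :** *A topos is grouplike if and only if every map has a game which is won and in which $m$ is the projection to $P$ from a summand of $I\times P$, for some set $I$.*

**Proof :** Such maps $m$ form a class satisfying (A1), (A2), (A4) and (A5), and they are open for every transformation. A transformation $h$ is invertible exactly when all maps are $h$-open. The result now follows from 3.3 and 4.1. $\square$

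**6.4.** Even the boolean case of 6.1 goes beyond classes satisfying collection. That axiom asks, for $X\to Y$ in $\mathcal R$ and an epimorphism $X'\to X$, for an epimorphism $Y'\to Y$, a map $X''\to Y'$ in $\mathcal R$, and a map $X''\to X'$ over $Y$ such that $X''\to Y'\times_YX$ is an epimorphism.

In the boolean topos $BH$, the maps preserving least supports form a class of open maps, by the parts of 5.4–5.6 concerning (a). This class is induced by 6.1. Take for $X\to Y$ the map $\mathbb N\to1$, and for $X'\to X$ the colour map on words of length one. For $y'\in Y'$, the elements of $X''$ over $y'$ are sent into the finite set $\operatorname{supp}(y')$, so they reach only finitely many colours. Hence collection fails.

## 7 A semantics for the original axioms

In this section we work in the finitary setting.

**7.1.** A *system of opens* on a pretopos $\mathcal F$ is a class $\Sigma$ of subobjects which contains the maximal subobjects, is stable under pullback and finite unions, and is *local*. This last condition means that a subobject is in $\Sigma$ as soon as its pullbacks along a finite covering family are.

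A map is *$\Sigma$-open* if direct image along each of its pullbacks preserves $\Sigma$. It is *$\Sigma$-étale* if it and its diagonal are $\Sigma$-open, as in the characterization of local homeomorphisms of locales in [13].

The $\Sigma$-open maps form a class of open maps. Axioms (A1) and (A2) are clear, (A3) and (A5) follow from locality, (A4) from stability under unions, and (A6) from stability under pullback. By 2.2.2, the $\Sigma$-étale maps form a class of étale maps.

**7.2. Theorem :** *A class $\mathcal R$ in a small pretopos $\mathcal E$ is a class of open (resp. étale) maps if and only if it is the inverse image of the $\Sigma$-open (resp. $\Sigma$-étale) maps under a conservative pretopos morphism $\mathcal E\to\mathcal F$, for some system of opens $\Sigma$ on $\mathcal F$. In the étale case, $\Sigma$ can be chosen stable under finite intersections.*

**Proof :** The condition is sufficient by 7.1. For the converse, we construct for each $f\notin\mathcal R$ a morphism $i:\mathcal E\to\mathcal F$ and a system of opens for which the maps $i(g)$, $g\in\mathcal R$, are open (resp. étale) while $i(f)$ is not. One then takes the product over all $f\notin\mathcal R$, together with one more factor $\mathcal E$ in which every subobject is open.

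*The open case.* Fix $f:X\to Y$ not in $\mathcal R$. Let $\mathcal F$ be the category of triples $A$ consisting of $A_0\in\mathcal E_{/Y}$, $A_1\in\mathcal E_{/X}$ and a map $A_0\times_YX\to A_1$ over $X$. It is a pretopos, with operations computed componentwise. Put $i(A)=(A\times Y,A\times X,\mathrm{id})$.

For a subobject $\varphi\subset A$ in $\mathcal F$ and a map $C\to A_0$, let $\varphi[C]\subset C\times_YX$ be the pullback of $\varphi_1$ along $C\times_YX\to A_1$. Let $\Sigma$ consist of the $\varphi$ such that $\varphi[C]\to C$ is in $\mathcal R$ for every $C\to A_0$ along which $\varphi_0$ pulls back to $0$. This class contains the maximal subobjects and is stable under pullback. It is stable under finite unions by (A4)–(A6), and local by (A3) and (A5).

Let $B\to A$ be a pullback of $i(g)$ with $g\in\mathcal R$. Let $\psi\subset B$ be in $\Sigma$, with image $\varphi\subset A$, and assume that $\varphi_0$ pulls back to $0$ on $C$. The map $C'=C\times_{A_0}B_0\to C$ is in $\mathcal R$, and $\psi_0$ pulls back to $0$ on $C'$. So $\psi[C']\to C'\to C$ is in $\mathcal R$. Moreover $C'\times_YX$ is the pullback of $B_1\to A_1$ to $C\times_YX$, so $\psi[C']\to\varphi[C]$ is an epimorphism. By (A6), $\varphi\in\Sigma$. Thus $i(g)$ is $\Sigma$-open.

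Let $\tilde X=(X,X\times_YX,\mathrm{id})$. The map from $\tilde X$ to the terminal object $(Y,X,\mathrm{id})$ is a pullback of $i(f)$. Let $\delta\subset\tilde X$ have $\delta_0=0$ and $\delta_1$ the diagonal. Then $\delta[C]\simeq C$ for all $C$, so $\delta\in\Sigma$. Its image $\varphi$ in the terminal object has $\varphi_0=0$, and $\varphi[Y]\to Y$ is $f$. Hence $\varphi\notin\Sigma$, and $i(f)$ is not $\Sigma$-open.

*The étale case.* If $\Delta_f\notin\mathcal R$ we replace $f$ by $\Delta_f$, so we may assume that $\Delta_f\in\mathcal R$. The diagonal of $\varphi[C]\to C$ is a pullback of $\Delta_f$. Therefore 2.2.2(2) replaces (A6) in the argument above, which otherwise goes through unchanged. By (A7), the maps $i(g)$ with $g\in\mathcal R$ are $\Sigma$-étale.

To obtain stability under intersections, let $\Sigma'$ be the smallest system of opens which contains the powers $\delta^k\subset\tilde X^k$, $k\geqslant0$, and makes all the $i(g)$ with $g\in\mathcal R$ open. For $k\geqslant1$, the map $\delta^k[C]\to C$ is the equalizer of $k$ maps $C\to X$ over $Y$, so it is in $\mathcal R$. Hence $\Sigma'\subset\Sigma$, and $i(f)$ is not $\Sigma'$-open.

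For a fixed subobject $\psi$, the class of $\varphi$ such that $\varphi\times\psi\in\Sigma'$ is local and stable under pullbacks, finite unions, and images along pullbacks of the $i(g)$. When $\psi=\delta^l$ it contains all the $\delta^k$, hence all of $\Sigma'$. By symmetry, for any $\psi\in\Sigma'$ it contains all the $\delta^k$, hence again all of $\Sigma'$. So $\Sigma'$ is stable under products and, by pulling back along diagonals, under finite intersections. $\square$
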